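\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\rho}{\varrho}

\begin{document}

\begin{center}
{\Large\bf Tightness and speed of the interface\\[1mm] in the symbiotic branching model}\\[5mm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}\noindent
Consider two diffusing populations on the real line, each branching at a rate proportional to the density of the other, with correlation $\rho$ between the two noises. If they start on complementary half-lines, they overlap only in a compact set, the interface. It has been conjectured that the interface moves diffusively, but sublinear bounds were available only for $\rho$ very close to $-1$. We prove the conjecture for all $\rho\in(-1,1)$, with an exact law of the iterated logarithm and an explicit limit law. We also show that the width of the interface is tight. The proofs use a functional resembling the one-point density of annihilating Brownian motions under an arbitrary entrance law. After a suitable normalization, this functional is a supermartingale for symbiotic branching, up to a small error. As a further consequence, the interface of the infinite rate model comes down from infinity.
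\end{abstract}

\section{Introduction}

Consider two populations on the real line which spread by diffusion and branch only where both are present. In the \emph{symbiotic branching model} of Etheridge and Fleischmann \cite{EF04}, their densities are the nonnegative solutions of
\begin{equation}\label{eq:spde}
\partial_t u_t=\tfrac12\Delta u_t+\sqrt{\gamma u_tv_t}\,\dot W^1,\qquad
\partial_t v_t=\tfrac12\Delta v_t+\sqrt{\gamma u_tv_t}\,\dot W^2 .
\end{equation}
Here $\gamma>0$ is the branching rate, and $\dot W^1,\dot W^2$ are space-time white noises with correlation $\rho$. For $\rho=-1$ and $u_0+v_0\equiv1$ this is the stepping stone model. For $\rho=0$ it is the mutually catalytic model of Dawson and Perkins \cite{DP98}.

Suppose that $u_0=\ind_{\R^-}$ and $v_0=\ind_{\R^+}$, and let
\[R_t:=\sup\supp(u_t),\qquad L_t:=\inf\supp(v_t).\]
The \emph{interface}, where both types are present, is contained in $[L_t,R_t]$. How far does this interval travel, and how long is it?

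Both questions are settled for the stepping stone model. Tribe \cite{T95} showed that the rescaled interface converges to a Brownian motion, and Mueller and Tribe \cite{MT97} showed that it has a stationary shape of finite width. For general $\rho$, the main result of \cite{EF04} is that the interface is compact and spreads at most linearly, while scaling suggests the order $\sqrt t$. Blath, D\"oring and Etheridge \cite[Thm.\ 2.11]{BDE11} obtained the bound $C\sqrt{t\log t}$ for $\rho$ so close to $-1$ that the 35th moment of the solution stays bounded. They also pointed out that little is known about the shape of the interface \cite[Rem.\ 2.13]{BDE11}. See \cite{DM12} and the survey \cite{BO20} for discussions of the conjectured diffusive behaviour.

For $\rho<0$ the rescaled solutions converge as measures \cite{BHO16}, and at a fixed time the limit has a single interface point \cite{HO15}. However, convergence of measures gives no upper bound on supports. The estimate on the width in \cite{BHO16} concerns an approximate interface, and it too needs a restriction on $\rho$. The common obstacle is that moments of $u_t+v_t$ of order larger than $\pi/\arccos(-\rho)$ are unbounded in time \cite{BDE11}.

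In this paper we answer both questions for every $\rho\in(-1,1)$. The width $R_t-L_t$ is tight (Theorem \ref{thm:width}). Both edges obey the same law of the iterated logarithm as a standard Brownian motion, and on the scale $\sqrt t$ they converge in distribution (Theorem \ref{thm:speed}).

Our main functional resembles a formula in the work of Hammer, Ortgiese and V\"ollering \cite{HOV} on entrance laws for annihilating Brownian motions. They regard the particles as interfaces of the continuous-space voter model, which can be started from any profile $u:\R\to[0,1]$, however finely the types are mixed. The particle density at time $t$ is then an explicit functional of the profile \cite[Thm.\ 2.5]{HOV}, namely
\begin{equation}\label{eq:HOV}
\frac1t\iint |y-y'|\,p_t(x-y)\,p_t(x-y')\,u(y)\,(1-u(y'))\,dy\,dy',
\end{equation}
where $p_t$ is the heat kernel. So the number of future interfaces can be predicted without counting the present ones. Our functional for \eqref{eq:spde} has the same form, with $v$ in place of $1-u$, divided by a quadratic form in the smoothed densities. It does not change when both populations are multiplied by a constant, and no long-time bounds on higher moments are needed to control it.

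Section \ref{sec:results} states the results. Section \ref{sec:density} introduces the normalized density and the other tools, and Section \ref{sec:proofs} contains the proofs. A local extinction estimate is proved in the appendix.

\subsection{Notation and preliminaries}

Throughout, $\rho\in(-1,1)$. We define $\vartheta\in(0,\pi/2)$ and $\beta>0$ by
\[\cos2\vartheta=-\rho,\qquad \beta:=\frac{\sin2\vartheta}{2\vartheta}.\]
We write $(S_t)$ for the heat semigroup, $\langle\cdot,\cdot\rangle$ for the integral of a product, $X_t=(u_t,v_t)$ and $w_t=u_t+v_t$. The filtration is $(\cF_t)$, with $\cF_t$ trivial for $t\le0$. A function is \emph{tempered} if it is $O(e^{\lambda|x|})$ on $\R$ for every $\lambda>0$. Initial conditions are always nonnegative and tempered, with $w_0$ not almost everywhere zero.

For such initial conditions, \eqref{eq:spde} has a solution which is unique in law, Markov, tempered, and jointly continuous for $t>0$ \cite{EF04}. Let $M^1,M^2$ be the martingale measures given by the noise terms in \eqref{eq:spde}. If $\phi$ is bounded with compact support, or is a Dirac mass, then
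\begin{equation}\label{eq:mild}
\langle u_s,S_{t-s}\phi\rangle=\langle u_0,S_t\phi\rangle+\int_0^s\!\!\int S_{t-\sigma}\phi(y)\,M^1(d\sigma,dy),\qquad 0\le s\le t,
\end{equation}
and likewise for $v$ with $M^2$. Since the noise coefficients grow at most linearly, $x\mapsto\sup_{s\le t}\E[w_s(x)^n]$ is tempered for all $n$ and $t$; see \cite{EF04,S94}.

If $X$ solves \eqref{eq:spde} and $\lambda>0$, then so does $\lambda X$. Also, $X_{\lambda^2t}(\lambda x)$ solves \eqref{eq:spde} with rate $\lambda\gamma$ \cite[Lemma 8]{EF04}. Constants $c,C$ may change from line to line. Unless we say otherwise, they depend only on $\rho$, $\gamma$ and $X_0$.

\section{Results}\label{sec:results}

We call $X_0$ \emph{front-like} if $w_0$ is bounded away from $0$ and $\infty$, and if for some $k_0\ge0$ we have $u_0=0$ on $(k_0,\infty)$ and $v_0=0$ on $(-\infty,-k_0)$.

\subsection{The width of the interface}

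\begin{theorem}\label{thm:width}
Let $\rho\in(-1,1)$ and $\gamma>0$, and let $X_0$ be front-like.
\begin{itemize}
\item[a)] There is $C<\infty$ such that
\[\p(R_t-L_t>k)\le Ck^{-1/16}\qquad\text{for all }t\ge2/\gamma^2,\ k\ge1.\]
\item[b)] Almost surely, $R_t-L_t\le t^{0.499}$ for all sufficiently large $t$.
\end{itemize}
\end{theorem}

\begin{remark}
Part a) is the analogue of interface tightness for one-dimensional voter models \cite{CD95,BMV07}. We have not tried to optimize the exponents. We do not prove that the normalized profile seen from the interface converges, and our estimates degenerate as $\rho\uparrow1$.
\end{remark}

\subsection{The speed of the interface}

\begin{theorem}\label{thm:speed}
Let $\rho\in(-1,1)$ and $\gamma>0$, and let $X_0$ be front-like.
\begin{itemize}
\item[a)] There is $C<\infty$ such that for all $\lambda\ge2$,
\[\limsup_{T\to\infty}\p\Big(\sup_{2/\gamma^2\le t\le T}\big(|L_t|\vee|R_t|\big)>(\lambda+2)\sqrt T\Big)\le C\lambda^4e^{-\lambda^2/2}.\]
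\item[b)] Almost surely,
\[\limsup_{t\to\infty}\frac{R_t}{\sqrt{2t\log\log t}}=1,\qquad \liminf_{t\to\infty}\frac{R_t}{\sqrt{2t\log\log t}}=-1,\]
and the same holds for $L_t$.
\item[c)] If $X_0=(\ind_{\R^-},\ind_{\R^+})$, then $(L_t,R_t)/\sqrt t$ converges in law to $(\xi,\xi)$, where
\[\p(\xi\le x)=\frac12+\frac1{2\vartheta}\arctan\Big(\sqrt{\tfrac{1+\rho}{1-\rho}}\,\big(2\Phi(x)-1\big)\Big)\]
and $\Phi$ is the standard normal distribution function.
\end{itemize}
\end{theorem}

\begin{remark}
The formula in c) is an exit probability for planar Brownian motion in a wedge. For $\rho=0$, Klenke and Oeler \cite[Cor.\ 1.2]{KO10} derived the corresponding formula for the infinite rate model on $\Z$, assuming that its interface is a single point. The new assertion here is that it describes the edges of the supports in \eqref{eq:spde}.
\end{remark}

\subsection{Coming down from infinity}

Let $\rho\in(-1,0)$. By \cite{BHO16,HO15} (see also \cite[Sec.\ 3]{BO20}), as $\gamma\to\infty$ the solutions of \eqref{eq:spde} converge in law, in the Meyer--Zheng topology, to a c\`adl\`ag process $X^\infty$ whose values are pairs of tempered measures. For each $t>0$, almost surely, $X^\infty_t$ has densities $u^\infty_t,v^\infty_t$ whose product vanishes almost everywhere. For $\rho=-1$ the interface of the infinite rate model becomes locally finite immediately \cite{HOV18}. Our method gives a fixed-time version of this statement for $\rho>-1$.

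\begin{theorem}\label{thm:cdi}
Let $\rho\in(-1,0)$, let $X_0$ be any initial condition, and fix $t>0$. Then $\supp(u_t^\infty)\cap\supp(v_t^\infty)$ is almost surely locally finite. The expected number of its points in $(a,b)$ is at most $\int_a^bD(X_0;t,x)\,dx$, where
\[D(X_0;t,x)=\frac\beta t\cdot\frac{\iint|y-y'|\,p_t(x-y)\,p_t(x-y')\,u_0(y)\,v_0(y')\,dy\,dy'}{S_tu_0(x)^2+S_tv_0(x)^2-2\rho\,S_tu_0(x)\,S_tv_0(x)}.\]
\end{theorem}

\begin{example}
For $u_0=v_0\equiv1$ the density of interface points is at most $\beta/((1-\rho)\sqrt{\pi t})$. If $u_0+v_0\equiv1$ and $\rho\downarrow-1$, then $D(X_0;t,x)$ converges to \eqref{eq:HOV}.
\end{example}

\section{The interface density}\label{sec:density}

Put $z:=e^{i\vartheta}u+e^{-i\vartheta}v$. This function takes values in the wedge $\{|\arg\zeta|\le\vartheta\}$. For $\zeta\ne0$ in the wedge, define
\[f(\zeta):=\frac{\vartheta+\arg\zeta}{2\vartheta}\in[0,1],\qquad H(\zeta):=f(\zeta)\big(1-f(\zeta)\big).\]
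If $\zeta=e^{i\vartheta}U+e^{-i\vartheta}V$, then $|\zeta|^2=U^2+V^2-2\rho UV$. With constants depending only on $\rho$,
\begin{equation}\label{eq:comparable}
|\zeta|\asymp U+V,\qquad f(\zeta)\asymp\frac U{U+V},\qquad 1-f(\zeta)\asymp\frac V{U+V}.
\end{equation}
Thus $f$ plays the role of the frequency of the first type, and $H$ that of the heterozygosity. The following lemma is a form of the connection with Brownian motion in a wedge used in \cite{DP98,BDE11}.

\begin{lemma}\label{lem:wedge}
Let $\phi\ge0$ be as in \eqref{eq:mild} with positive mass, and put $Z_s:=\langle z_s,S_{t-s}\phi\rangle$ for $0\le s\le t$.
\begin{itemize}
\item[a)] $Z$ never vanishes, and $f(Z)$ is a martingale.
\item[b)] $\operatorname{Re}(1/Z)$ is a supermartingale, and it lies between $\cos\vartheta/|Z|$ and $1/|Z|$.
\item[c)] $\E|\log(Z_t/Z_0)|^2\le8\vartheta^2H(Z_0)$.
\end{itemize}
\end{lemma}

For a state $X=(u,v)$ and $r>0$, let $f(X;r,x):=f(S_rz(x))$ and $H(X;r,x):=H(S_rz(x))$. For $\varphi:\R\to\R$ define
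\[J^\varphi(X;r,x):=\frac{\beta}{|S_rz(x)|^2}\iint\varphi\Big(\frac{y-y'}r\Big)\,p_r(x-y)\,p_r(x-y')\,u(y)\,v(y')\,dy\,dy'.\]
We write $D^+$, $D^-$ and $D$ for $J^\varphi$ with $\varphi(y)=y^+$, $y^-$ and $|y|$, respectively. So $D=D^++D^-$ is the normalized version of \eqref{eq:HOV}. The part $D^+$ counts pairs in the wrong order, as does the number of inversions used by Cox and Durrett \cite{CD95}.

With $U=S_ru$ and $V=S_rv$ we have $\partial_x\arg S_rz=\sin(2\vartheta)(U'V-UV')/|S_rz|^2$. Since $\partial_xp_r(x-y)=r^{-1}(y-x)p_r(x-y)$, this gives
\begin{equation}\label{eq:gradient}
\partial_xf=D^+-D^-,\qquad\text{and in particular}\qquad|\partial_xf|\le D.
\end{equation}

Once a time horizon $t$ is fixed, we abbreviate
\[f_r(x):=f(X_{t-r};r,x),\qquad 0<r\le t,\]
and similarly for all other functionals. Thus $r$ is the time remaining until the horizon. By Lemma \ref{lem:wedge}, $f_r(x)=\E[f(z_t(x))\,|\,\cF_{t-r}]$. Our main tool is the following inequality.

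\begin{prop}\label{prop:key}
Let $\varphi\ge0$ be Lipschitz and subadditive, with $\varphi(0)=0$. Suppose that $\varphi$ has a bounded continuous second derivative $\varphi''$ on $\R\setminus\{0\}$, and put $j:=\varphi'(0+)-\varphi'(0-)$. Fix $t$ and $x$. Then, as processes in $s=t-r\in[0,t)$,
\[dJ^\varphi\le\frac1{r^2}\,J^{\varphi''}\,ds+\frac j{\beta\gamma r}\,d[f]+d(\text{local martingale}),\]
where $[f]$ is the quadratic variation of $s\mapsto f_{t-s}(x)$.
\end{prop}

Since $f$ is a bounded martingale, the term $d[f]$ is easy to control. The outcome is a bound which holds down to the microscopic time scale $\gamma^{-2}$.

\begin{prop}\label{prop:compare}
There is a constant $C$, depending only on $\rho$, such that for any initial condition and $\gamma^{-2}\le r'\le r\le t$,
\[\E\big[D_{r'}(x)\,\big|\,\cF_{t-r}\big]\le C\Big(D_r(x)+\frac{H_r(x)}{\gamma r}\Big).\]
If $r'\le r/2$, the same bound holds with $H_{r'}(x)/\sqrt{r'}$ in place of $D_{r'}(x)$.
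\end{prop}

These estimates will show that one type is rare outside a short interval. To conclude that it is absent, we have to exclude deep valleys in the total population. We measure their depth by
\begin{equation}\label{eq:N}
N(X;r,x):=\log\frac{\sqrt2\,S_{2r}w(x)}{S_rw(x)}=\log\int e^{(y-x)^2/4r}\,\nu(dy),
\end{equation}
where $\nu(dy):=p_r(x-y)w(y)\,dy/S_rw(x)$. This is a doubling index of the kind used in parabolic unique continuation, compare \cite{P96}.

\begin{lemma}\label{lem:doubling}
Let $X_0$ be front-like. For $0<r\le t$ and $x\in\R$,
\[\E\,e^{N_r(x)/2}\le C,\qquad \E\Big[\exp\Big(\tfrac12N_{r/2}(x)-\tfrac13N_r(x)\Big)\,\Big|\,\cF_{t-r}\Big]\le C.\]
\end{lemma}

\begin{lemma}\label{lem:extinct}
Let $\gamma=1$, $t\ge1$, $0<\eps\le1/100$ and $n\ge1$. On the event $\{N_1(x)\le1/\eps\}$,
\[\p\Big(u\not\equiv0\text{ on }[t-\eps^2,t]\times[x-\eps,x+\eps]\,\Big|\,\cF_{t-1}\Big)\le C\eps^{-16}f_1(x)+C_n\eps^n.\]
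The constants depend only on $\rho$ and $n$.
\end{lemma}

\section{Proofs of results}\label{sec:proofs}

We begin with the statements of Section \ref{sec:density}, except for Lemma \ref{lem:extinct}, which is proved in the appendix.

\begin{proof}[Proof of Lemma \ref{lem:wedge}]
Write $Z=e^{i\vartheta}U+e^{-i\vartheta}V$. By \eqref{eq:mild}, $U$ and $V$ are continuous martingales with $[U]=[V]$ and $[U,V]=\rho[U]$. Hence $[Z,Z]=(2\cos2\vartheta+2\rho)[U]=0$. So $Z$ is a time-changed planar Brownian motion, and it avoids $0$. Holomorphic functions of $Z$ are local martingales, which gives a) and b). The real and imaginary parts of $\log(Z/Z_0)$ have the same quadratic variation. Its expectation is $4\vartheta^2\operatorname{Var}f(Z_t)\le4\vartheta^2H(Z_0)$, which gives c).
\end{proof}

\begin{proof}[Proof of Prop.\ \ref{prop:key}]
Write $p(y):=p_r(x-y)$ and
\[U:=\langle u_s,p\rangle,\qquad V:=\langle v_s,p\rangle,\qquad Q:=U^2+V^2-2\rho UV.\]
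Let $\Gamma(ds,dy):=\gamma p(y)^2u_s(y)v_s(y)\,dy\,ds$ and $d\Gamma:=\Gamma(ds,\R)$. Then $d[U]=d[V]=d\Gamma$ and $d[U,V]=\rho\,d\Gamma$. Put $c_\rho:=2(1-\rho^2)=2\sin^22\vartheta$. By It\^o's formula, $Q$ has drift $c_\rho\,d\Gamma$, and $d[Q]=2c_\rho Q\,d\Gamma$. Moreover,
\begin{equation}\label{eq:Q}
1/Q\text{ has drift }c_\rho Q^{-2}\,d\Gamma,\qquad d[f]=\beta^2Q^{-1}\,d\Gamma.
\end{equation}

We have $J^\varphi=\beta K^\varphi/Q$, where $K^\varphi:=\iint G_s(y,y')u_s(y)v_s(y')\,dy\,dy'$ and
\[G_s(y,y'):=\varphi\big(\tfrac{y-y'}r\big)\,p(y)\,p(y').\]
In the sense of distributions,
\[\big(\partial_s+\tfrac12\partial_y^2+\tfrac12\partial_{y'}^2\big)G=r^{-2}\varphi''\big(\tfrac{y-y'}r\big)\,p(y)\,p(y')+\frac jr\,p(y)^2\,\delta(y-y'),\]
because the terms containing $\varphi'$ cancel. Apply the product rule to $S_\delta u_s(y)\,S_\delta v_s(y')$, integrate against $G_s$, and let $\delta\downarrow0$. The passage to the limit is justified by the Gaussian decay of $G$, the continuity of $u$ and $v$, and their tempered moments. The cross-variation term disappears, since $G_s(y,y)=0$. We obtain
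\begin{align*}
dK^\varphi={}&r^{-2}K^{\varphi''}ds+\frac j{\gamma r}\,d\Gamma\\
&+\int p(\xi)\,g_1(\xi)\,M^1(ds,d\xi)+\int p(\xi)\,g_2(\xi)\,M^2(ds,d\xi),
\end{align*}
where
\[g_1(\xi):=\int\varphi\big(\tfrac{\xi-y'}r\big)p(y')v_s(y')\,dy',\qquad g_2(\xi):=\int\varphi\big(\tfrac{y-\xi}r\big)p(y)u_s(y)\,dy.\]

The martingale part of $dQ$ is $2(U-\rho V)\,dU+2(V-\rho U)\,dV$. Therefore
\[d[K^\varphi,Q]=c_\rho\int\big(Ug_1(\xi)+Vg_2(\xi)\big)\,\Gamma(ds,d\xi).\]
Together with \eqref{eq:Q}, this shows that the drift of $K^\varphi/Q$ equals
\[\frac{K^{\varphi''}}{r^2Q}\,ds+\frac{j\,d\Gamma}{\gamma rQ}-\frac{c_\rho}{Q^2}\int\big(Ug_1(\xi)+Vg_2(\xi)-K^\varphi\big)\,\Gamma(ds,d\xi).\]
The last integrand is
\[\iint\Big[\varphi\big(\tfrac{y-\xi}r\big)+\varphi\big(\tfrac{\xi-y'}r\big)-\varphi\big(\tfrac{y-y'}r\big)\Big]p(y)\,p(y')\,u_s(y)\,v_s(y')\,dy\,dy',\]
which is nonnegative by subadditivity. Now multiply by $\beta$ and use the second identity in \eqref{eq:Q}.
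\end{proof}

\begin{proof}[Proof of Prop.\ \ref{prop:compare}]
By the Markov property we may assume $r=t$. Put
\[d(q):=\E D_q(x),\qquad h(q):=\E H_q(x),\qquad m(q):=d(q)+\frac{4h(q)}{\beta\gamma q}.\]
Since $H+[f]$ is a martingale, $h$ is nondecreasing, and the expected increase of $[f]$ after time $t-q$ is at most $h(q)$. By localization and Fatou's lemma, Proposition \ref{prop:key} gives
\begin{equation}\label{eq:step}
\E D^\pm_{q'}(x)\le\E D_q^\pm(x)+\frac{2h(q)}{\beta\gamma q},\qquad q/2\le q'\le q.
\end{equation}
In particular, $d(q')\le m(q)$ for these $q'$.

Next fix $q$ and take $\varphi(y):=q^{-1/2}(1-e^{-\sqrt q|y|})$. This function is subadditive, with $j=2$, $\varphi(y)\le|y|$ and $\varphi''(y)\le-\sqrt q+q|y|$. By \eqref{eq:comparable}, $J^{\varphi''}\le-c\sqrt q\,H+qD$. We apply Proposition \ref{prop:key} between the times $t-q$ and $t-q/2$. As $J^\varphi\ge0$ and $\int_{q/2}^qy^{-2}dy=1/q$, we find
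\[0\le m(q)+\frac1q\Big(-c\sqrt q\,h(q/2)+q\,m(q)\Big).\]
Consequently,
\[h(q/2)\le C\sqrt q\,m(q),\qquad m(q/2)\le\Big(1+\frac C{\gamma\sqrt q}\Big)m(q).\]

Let $q_i:=2^{-i}r$. The product of the factors $1+C/(\gamma\sqrt{q_i})$ over all $q_i\ge\gamma^{-2}$ is bounded. So $m(q_i)\le Cm(r)$ for these $i$. Choose $i$ with $q_{i+1}<r'\le q_i$. Then $d(r')\le m(q_i)\le Cm(r)$. If $r'\le r/2$, then $i\ge1$, and
\[h(r')\le h(q_i)\le C\sqrt{q_{i-1}}\,m(q_{i-1})\le C\sqrt{r'}\,m(r).\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:doubling}]
We have $e^{N_{r/2}(x)}=\sqrt2\,S_rw_{t-r/2}(x)/S_{r/2}w_{t-r/2}(x)$. Given $\cF_{t-r}$, the variable $S_rw_{t-r/2}(x)$ has mean $S_{3r/2}w_{t-r}(x)$. By Lemma \ref{lem:wedge}b), the reciprocal of the denominator has conditional mean at most $C/S_rw_{t-r}(x)$. With $\nu$ as in \eqref{eq:N}, Jensen's inequality gives
\[\frac{S_{3r/2}w_{t-r}(x)}{S_rw_{t-r}(x)}\le\int e^{(y-x)^2/6r}\,\nu(dy)\le e^{2N_r(x)/3}.\]
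The second bound now follows from the Cauchy--Schwarz inequality. For the first, apply the same two moment estimates from time $0$ and use $w_0\asymp1$.
\end{proof}

We turn to the theorems. By scaling, we may assume $\gamma=1$ in the proofs of Theorems \ref{thm:width} and \ref{thm:speed}. Every statement about $u$ and $R$ has a mirror image for $v$ and $L$, obtained by reflecting space and exchanging the types.

\begin{proof}[Proof of Thm.\ \ref{thm:width}a)]
Fix the horizon $t\ge2$. No constant below depends on $t$.

\emph{Step 1: $f_r$ is almost decreasing.} Since $X_0$ is front-like, elementary Gaussian estimates give
\begin{equation}\label{eq:initial}
D_t(x)+\frac{H_t(x)}{\sqrt t}\le\frac C{\sqrt t}\,e^{-cx^2/t},\qquad\int D_t^+\,dx\le Ct^{-3/2}.
\end{equation}
For the second bound, note that $(y-y')^+u_0(y)v_0(y')$ vanishes outside $[-k_0,k_0]^2$. It follows that for $1\le r\le t$,
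\begin{equation}\label{eq:apriori}
\E\int D_r\,dx\le C,\qquad\E\int H_r\,dx\le C\sqrt r,\qquad\E\int D_r^+\,dx\le\frac C{\sqrt r}.
\end{equation}
Indeed, the first two bounds follow from Proposition \ref{prop:compare}, where for $r>t/2$ we use $\E H_r\le H_t$. The third follows from the second by summing \eqref{eq:step} over the scales $q=2^{-i}t\ge r$.

By \eqref{eq:gradient}, $f_r$ has finite total variation. Since $\E f_r(x)=f(X_0;t,x)$, its limits are $f_r(-\infty)=1$ and $f_r(\infty)=0$ almost surely.

\emph{Step 2: predicting the location of the interface.} For $2\le r\le t$ put $\eta:=r^{-1/2}/4$ and
\[a_r:=\inf\{x:f_r(x)\le\eta\},\qquad b_r:=\sup\{x<a_r:f_r(x)\ge1-\eta\}.\]
For $r>t$ put $a_r:=r$ and $b_r:=-r$. In both cases $I_r:=[b_r,a_r]$ is $\cF_{t-r}$-measurable. We claim that for $r\ge2$ and $1\le r'\le(r/2)\wedge t$,
\begin{equation}\label{eq:outside}
\E|I_r|\le Cr,\qquad\E\int_{\R\setminus I_r}\big(|\partial_xf_{r'}|+H_1\big)\,dx\le\frac C{\sqrt r}.
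\end{equation}

For $r>t$ this follows from \eqref{eq:initial} and Proposition \ref{prop:compare}, applied from time $0$. Let $r\le t$. On $I_r$ we have $H_r\ge\eta/2$, so the first bound follows from \eqref{eq:apriori}. By \eqref{eq:gradient}, $D_r=2D_r^+-\partial_xf_r$. Hence
\[\int_{\R\setminus I_r}\Big(D_r+\frac{H_r}r\Big)dx\le2\eta+2\int D_r^+\,dx+\frac1r\int H_r\,dx.\]
By \eqref{eq:apriori}, the right side has expectation at most $C/\sqrt r$. Proposition \ref{prop:compare} now gives the second bound in \eqref{eq:outside}.

\emph{Step 3: a good event.} In the rest of the proof, $r\ge4$ and $q\ge2$ are powers of $2$. Set $N_q:=0$ for $q>t$, and
\[\Xi_q(x):=N_{q/2}(x)-\tfrac23N_q(x).\]
By Lemma \ref{lem:doubling}, $\E[e^{\Xi_q(x)/2}\,|\,\cF_{t-q}]\le C$ for all $q$. Let $G_r\in\cF_{t-1}$ be the event that
\begin{itemize}
\item[(i)] $|I_r|\le r^2$ and $I_r\cap I_{2r}\ne\emptyset$;
\item[(ii)] $\int_{\R\setminus I_r}(|\partial_xf_1|+H_1)\,dx\le\frac12r^{-1/4}$;
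\item[(iii)] $\Xi_q(x)\le(\log r)^2$ for all $q\le r$ and all $x\in r^{-1}\Z$ within distance $r^3$ of $I_r$.
\end{itemize}
We claim that $\p(G_r^c)\le Cr^{-1/4}$. If $I_r\cap I_{2r}=\emptyset$, then $r\le t$ and $f_r$ takes the value $1/2$ outside $I_{2r}$. Its variation outside $I_{2r}$ is then at least $1/2$. So \eqref{eq:outside} and Markov's inequality take care of (i) and (ii). For (iii), condition on $\cF_{t-r}$. If $|I_r|\le r^2$, there are at most $Cr^4\log r$ pairs $(q,x)$, and each fails with conditional probability at most $Ce^{-(\log r)^2/2}$. This proves the claim.

Fix a large power $r_0$ of $2$ and put $G:=\bigcap_{r\ge r_0}G_r$. Then $\p(G^c)\le Cr_0^{-1/4}$. Suppose that $G$ occurs, that $r\ge r_0$, and that $x\in r^{-1}\Z$ lies within distance $r^3$ of $I_r$. By (i), $x$ lies within distance $q^3$ of $I_q$ for every $q\ge r$. Hence (iii) gives
\begin{equation}\label{eq:Nbound}
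N_1(x)=\sum_{i\ge1}\big(\tfrac23\big)^{i-1}\Xi_{2^i}(x)\le\sum_{i\ge1}\big(\tfrac23\big)^{i-1}\big(\log(r\vee2^i)\big)^2\le C(\log r)^2.
\end{equation}

\emph{Step 4: extinction.} For $r\ge r_0$, let $\eps$ be the power of $2$ in $[r^{-1/200},2r^{-1/200})$. On $G$, condition (ii) implies $f_1\le1/2$, and so $f_1\le2H_1$, on $[a_r,\infty)$. Therefore
\[\sum_{x\in\eps\Z,\ x\ge a_r}f_1(x)\le\frac1\eps\int_{a_r}^\infty f_1\,dx+\int_{a_r}^\infty|\partial_xf_1|\,dx\le\eps^{-1}r^{-1/4}.\]
By \eqref{eq:Nbound}, if $r_0$ is large, Lemma \ref{lem:extinct} applies at every $x\in\eps\Z\cap[a_r,a_r+r^3]$. Choosing $n$ large, we get on $G$
\[\p\big(u_t\not\equiv0\text{ on }[a_r,a_r+r^3]\,\big|\,\cF_{t-1}\big)\le C\eps^{-17}r^{-1/4}+C_nr^3\eps^{n-1}\le Cr^{-1/8}.\]

By (i), $|a_{2r}-a_r|\le4r^2$. So the intervals $[a_r,a_r+r^3]$ with $r\ge r_0$ cover $[a_{r_0},\infty)$. Summing over $r$ gives $\p(R_t>a_{r_0})\le Cr_0^{-1/8}$. The same argument to the left of the intervals gives $\p(L_t<b_{r_0})\le Cr_0^{-1/8}$. Thus $\p(R_t-L_t>r_0^2)\le Cr_0^{-1/8}$, which proves a).
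\end{proof}

\begin{proof}[Proof of Thm.\ \ref{thm:width}b)]
Let $T$ be large and $\ell:=T^{1/2-1/512}$. We show that
\begin{equation}\label{eq:uniform}
\p\Big(\sup_{2\le t\le T}(R_t-L_t)>3\ell\Big)\le CT^{-1/128}.
\end{equation}
Part b) then follows from the Borel--Cantelli lemma along $T=2^n$.

Put $\tau:=T^{1-1/128}$ and $t_i:=i\tau$. By part a), outside an event of probability $CT^{-1/128}$ we have $R_{t_i}-L_{t_i}\le T^{1/4}$ for all $t_i\le T$. By symmetry, it remains to prove that for each such $i$,
\begin{equation}\label{eq:advance}
\p\big(R_s>R_{t_i}+\ell+1\text{ for some }s\in[t_i+2,t_{i+1}+2]\big)\le C/T.
\end{equation}

For $k\in\Z$, put $\eps:=1/(T+|k|)$. Cover the rectangle $[t_i+2,t_{i+1}+2]\times[k,k+1]$ by at most $C\eps^{-4}$ boxes $[t-\eps^2,t]\times[x-\eps,x+\eps]$, with $(t,x)$ in the rectangle. On the event in \eqref{eq:advance}, there is a box with $x\ge R_{t_i}+\ell$ on which $u\not\equiv0$. For a given box, Lemmas \ref{lem:extinct} and \ref{lem:wedge}a), with horizon $t$ and $r:=t-t_i\le2\tau$, bound the probability of this by
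\begin{equation}\label{eq:box}
\p\big(N_1(x)>1/\eps\big)+C\eps^{-16}\,\E\big[f_r(x)\ind_{\{x\ge R_{t_i}+\ell\}}\big]+C_n\eps^n.
\end{equation}

The first term is at most $Ce^{-1/(2\eps)}$ by Lemma \ref{lem:doubling}. If $x\ge R_{t_i}+\ell$, then \eqref{eq:comparable} and \eqref{eq:N} give $f_r(x)\le Ce^{N_r(x)-\ell^2/4r}$. Using $f_r\le\sqrt{f_r}$ and Lemma \ref{lem:doubling}, we bound the expectation in \eqref{eq:box} by $C\exp(-cT^{1/256})$.

For $|x|\ge T$ this expectation is also at most $Ce^{-cx^2/T}$. For $x\ge T$ this follows from $\E f_r(x)=f(X_0;t,x)$. For $x\le-T$ the indicator vanishes if $i=0$, and otherwise $\p(R_{t_i}<x)\le1-f(X_0;t_i,x)$. Altogether, \eqref{eq:box} is at most $C_n\eps^n$ for every $n$. Summing over the boxes and over $k$ proves \eqref{eq:advance}.
\end{proof}

\begin{proof}[Proof of Thm.\ \ref{thm:speed}]
For part a), we first show that for $T>0$ and $\lambda\ge2$,
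\begin{equation}\label{eq:max}
\p\Big(\sup_{s\le T}L_s>(\lambda+1)\sqrt T+k_0\Big)\le C\lambda^4e^{-\lambda^2/2}.
\end{equation}
Put $x:=\lambda\sqrt T+k_0$, $\tau:=T/\lambda^4$ and $t_i:=i\tau$. Suppose that $L_s>x+\sqrt T$ for some $s\le T$. Choose $i\le\lambda^4+2$ such that $r:=t_i-s\in(\tau,2\tau]$. Comparing the heat kernels at distances at least $\sqrt T$ gives
\[S_rv_s(x)\le\sqrt3\,e^{-\lambda^4/8}\,S_{r+2\tau}w_s(x).\]
Either $S_ru_s(x)\ge S_rv_s(x)$, or $S_rw_s(x)\le2S_rv_s(x)$. Hence
\[f(X_s;t_i-s,x)\ge\frac12\qquad\text{or}\qquad\frac{S_{t_{i+2}-s}w_s(x)}{S_{t_i-s}w_s(x)}\ge\frac{e^{\lambda^4/8}}{2\sqrt3}.\]

Fix $i$. By the maximal inequality for nonnegative supermartingales, the first alternative occurs for some $s$ with probability at most $2f(X_0;t_i,x)\le Ce^{-\lambda^2/2}$. For the second alternative, apply the same inequality to the numerator and, using Lemma \ref{lem:wedge}b), to the reciprocal of the denominator. This gives the bound $Ce^{-\lambda^4/16}$. Summing over $i$ proves \eqref{eq:max}. Part a) follows from \eqref{eq:max}, its mirror image and \eqref{eq:uniform}.

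For part b), let $\theta>1$ and apply \eqref{eq:max} with $T=\theta^n$ and $\lambda=\theta\sqrt{2\log n}$. By the Borel--Cantelli lemma, and letting $\theta\downarrow1$, we get $\limsup L_t/\sqrt{2t\log\log t}\le1$. By Theorem \ref{thm:width}b), the same holds for $R_t$.

For the lower bound, fix $\delta\in(0,1)$ and put
\[t_n:=n^n,\qquad x_n:=(1-\delta)\sqrt{2t_n\log n},\qquad B_n:=[-2\sqrt{t_n},-\sqrt{t_n}].\]
By Lemma \ref{lem:wedge}a),
\[\p\big(u_{t_n}(x_n)>0\,\big|\,\cF_{t_{n-1}}\big)\ge q_n:=f(X_{t_{n-1}};t_n-t_{n-1},x_n).\]
Apply Lemma \ref{lem:wedge}c) with $\phi=\ind_{B_n}$ and horizon $t_{n-1}$. Here $|Z_0|\asymp\sqrt{t_n}$, and $f(Z_0)\to1$ because $t_n/t_{n-1}\to\infty$. So $\langle u_{t_{n-1}},\ind_{B_n}\rangle\ge c\sqrt{t_n}$ with probability tending to one. On that event,
\[S_{t_n-t_{n-1}}u_{t_{n-1}}(x_n)\ge n^{-(1-\delta)^2-o(1)}.\]
By Markov's inequality, $S_{t_n-t_{n-1}}w_{t_{n-1}}(x_n)\le\log n$ with probability tending to one. Hence $\p(q_n\ge n^{\delta-1})\to1$.

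With probability tending to one as $k\to\infty$, at least half of the indices $n\in[k,2k]$ therefore satisfy $q_n\ge n^{\delta-1}$. Thus $\sum_nq_n=\infty$ almost surely. By L\'evy's conditional Borel--Cantelli lemma, $R_{t_n}\ge x_n$ infinitely often. Since $\log\log t_n\sim\log n$ and $\delta$ is arbitrary, the upper limit for $R_t$ equals $1$. By Theorem \ref{thm:width}b), so does the upper limit for $L_t$. The lower limits follow by symmetry.

For part c), fix $t$. Almost surely $w_t$ is positive at all rational points, so $L_t\le R_t$. Also, $f(z_t(x))=1$ if $L_t>x$, and $f(z_t(x))=0$ if $R_t<x$. Hence
\[\p(L_t>x\sqrt t)\le f(X_0;t,x\sqrt t)\le\p(R_t\ge x\sqrt t).\]
The middle term equals $f\big(\cos\vartheta+i(1-2\Phi(x))\sin\vartheta\big)$. This is $\p(\xi>x)$, because $\tan^2\vartheta=(1+\rho)/(1-\rho)$. Theorem \ref{thm:width}a) completes the proof.
\end{proof}

\begin{proof}[Proof of Thm.\ \ref{thm:cdi}]
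For a pair $X\ne0$ of tempered measures, put $\mathcal V_r(X):=\int_a^b|\partial_xf(X;r,x)|\,dx$, and set $\mathcal V_r(0):=0$. This functional is nonnegative, and it is continuous away from $0$, so it is lower semicontinuous. Apply Proposition \ref{prop:key} with $\varphi=|\cdot|$ and horizon $s+r$. Since $[f]$ has expectation at most $1/4$, the solution with rate $\gamma$ satisfies
\[\E\,\mathcal V_r(X_s)\le\int_a^bD(X_0;s+r,x)\,dx+\frac{b-a}{2\beta\gamma r}.\]
Average over $s\in[t,t+\delta]$ and let $\gamma\to\infty$. The averaged functional is lower semicontinuous for the Meyer--Zheng topology, which is the topology of convergence in Lebesgue measure of paths. Then let $\delta\downarrow0$, using right-continuity and Fatou's lemma. We obtain
\[\E\,\mathcal V_r(X_t^\infty)\le\int_a^bD(X_0;t+r,x)\,dx.\]

Suppose that $(a,b)$ contains $n$ points of $\supp(u^\infty_t)\cap\supp(v^\infty_t)$, and choose disjoint open intervals in $(a,b)$ around them. Each interval contains a Lebesgue point of $X^\infty_t$ with $u_t^\infty>0=v_t^\infty$, and one with $v_t^\infty>0=u_t^\infty$. At these points $f(X_t^\infty;r,\cdot)$ tends to $1$ and $0$, respectively, as $r\downarrow0$. Hence $\liminf_{r\downarrow0}\mathcal V_r(X_t^\infty)\ge n$, and Fatou's lemma finishes the proof.
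\end{proof}

\appendix
\section{Appendix}

Throughout the appendix $\gamma=1$. Constants depend only on $\rho$ and, where indicated, on $n$. We write $\|\cdot\|_n$ for the $L^n(\p)$-norm.

\subsection{A moment bound for short times}

Bounds of the following kind are standard for the stochastic heat equation, see e.g.\ \cite{CD15}.

\begin{lemma}\label{lem:moments}
For any initial condition, $n\ge2$, $0<s\le1$ and $y\in\R$, we have $\|w_s(y)\|_n\le C_nS_sw_0(y)$.
\end{lemma}

\begin{proof}
By \eqref{eq:mild} and the inequalities of Burkholder--Davis--Gundy and Minkowski,
\[\|w_s(y)\|_n^2\le2S_sw_0(y)^2+C_n\int_0^s\!\!\int p_{s-\sigma}(y-a)^2\,\|w_\sigma(a)\|_n^2\,da\,d\sigma.\]
We iterate this inequality. The remainder tends to zero because the moments are tempered. The resulting series is
\[2\iint p_s(y-a)\,p_s(y-b)\,w_0(a)\,w_0(b)\,\E\big[e^{C_n\Lambda_{a,b}}\big]\,da\,db.\]
Here $\Lambda_{a,b}$ is the collision local time of two independent Brownian bridges of duration $s$, from $a$ and from $b$ to $y$. After their first meeting, their difference is a multiple of a bridge from $0$ to $0$ of duration at most $1$. So $\Lambda_{a,b}$ has Gaussian tails, uniformly in all parameters.
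\end{proof}

\subsection{Local extinction}

We first show that $v$ is bounded below near the box. Then we use a supersolution, as in Iscoe's work \cite{I88} on the support of super-Brownian motion.

\begin{proof}[Proof of Lemma \ref{lem:extinct}]
By the Markov property, translation invariance and homogeneity, we may assume $t=1$, $x=0$ and $S_1w_0(0)=1$. Then $\nu(db)=p_1(b)w_0(b)\,db$ is a probability measure with $\int e^{b^2/4}\nu(db)\le e^{1/\eps}$. Put
\[B:=[1-2\eps^2,1]\times[-3\eps,3\eps],\qquad\bar f:=f_1(0)+e^{-1/\eps}.\]

\emph{Step 1: the heat flow.} For $s\in[\frac12,1]$,
\[\frac{p_s(y-b)}{p_1(b)}\le\sqrt2\,e^{yb}\le\sqrt2\,e^{\eps b^2/4+y^2/\eps}.\]
By Jensen's inequality, this gives
\begin{equation}\label{eq:growth}
S_sw_0(y)\le Ce^{y^2/\eps},\qquad s\in[\tfrac12,1],\ y\in\R.
\end{equation}
For $(s,y)\in B$ and $|b|\le1/\eps$, the ratio $p_s(y-b)/p_1(b)$ lies between two positive constants. Moreover,
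\[\int_{|b|>1/\eps}e^{3\eps|b|}\,\nu(db)\le e^{1/\eps-1/(8\eps^2)}\le e^{-1/\eps}.\]
Hence
\begin{equation}\label{eq:onB}
S_sw_0(y)\ge c,\qquad S_su_0(y)\le C\bar f,\qquad(s,y)\in B.
\end{equation}

\emph{Step 2: a lower bound for $v$.} Let $(s,y)\in B$. By \eqref{eq:onB} and Lemma \ref{lem:wedge}a) and c), outside an event of probability $C\bar f$ we have $f(z_s(y))\le1/2$ and $|z_s(y)|\ge|S_sz_0(y)|/e$. So there is $\kappa>0$, depending only on $\rho$, such that
\begin{equation}\label{eq:point}
\p\big(v_s(y)<2\kappa\big)\le C\bar f,\qquad(s,y)\in B.
\end{equation}

The process $\tilde X_\sigma(a):=X_{1-3\eps^2+\eps^2\sigma}(\eps a)$, $\sigma\in[0,3]$, solves \eqref{eq:spde} with rate $\eps$. By Lemma \ref{lem:moments} and \eqref{eq:growth}, $\|\tilde w_\sigma(a)\|_n\le C_ne^{a^2/100}$. This weight is dominated by the Gaussian decay of $p_\sigma$ for $\sigma\le3$. So \eqref{eq:mild} for $\tilde v$, the Burkholder--Davis--Gundy inequality and the usual estimates on increments of the heat kernel give
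\[\|\tilde v_\sigma(a)-\tilde v_{\sigma'}(a')\|_n\le C_n\big(|\sigma-\sigma'|^{1/4}+|a-a'|^{1/2}\big)\qquad\text{on }[1,3]\times[-3,3].\]
By Kolmogorov's criterion, the $\frac18$-H\"older constant of $\tilde v$ on this rectangle has all moments, uniformly in $\eps$ and $X_0$. Apply \eqref{eq:point} on a grid of mesh $\eps^8$ in the rectangle, which has at most $C\eps^{-16}$ points. We obtain
\begin{equation}\label{eq:catalyst}
\p\Big(\min_Bv<\kappa\Big)\le C\eps^{-16}\bar f+C_n\eps^n.
\end{equation}

\emph{Step 3: extinction of $u$.} Fix a smooth function $\chi:\R\to[0,1]$ which equals $1$ on $[-2,2]$ and is supported in $[-3,3]$. For $\eta>0$, let
\[\psi_s(y):=\frac{A\,\chi(y/\eps)}{\eta+((|y|-\eps)^+)^2+(1-\eps^2-s)^+}.\]
For $|y|\le2\eps$ we have $|\partial_s\psi|+|\psi''|\le C\psi^2/A$. For $|y|\ge2\eps$ the denominator is at least $\eps^2$. So we can fix $A$, depending only on $\kappa$, such that almost everywhere
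\[\partial_s\psi+\tfrac12\psi''\le\tfrac\kappa4\psi^2+C\eps^{-4}\ind_{[-3\eps,3\eps]}.\]
The function $\psi$ is Lipschitz in $s$ and $C^{1,1}$ in $y$, so by approximation it is an admissible test function.

Put $s_0:=1-2\eps^2$, and let $\tau$ be the first time after $s_0$ at which $\min_{|y|\le3\eps}v_s(y)<\kappa$, truncated at $1$. Define
\[Y_s:=\exp\Big(-\langle u_s,\psi_s\rangle-\frac\kappa4\int_{s_0}^s\langle u_\sigma,\psi_\sigma^2\rangle\,d\sigma\Big)\in[0,1].\]
Before $\tau$, the drift of $Y$ is
\[Y_s\big\langle u_s,\,-\partial_s\psi-\tfrac12\psi''+\tfrac12v_s\psi^2-\tfrac\kappa4\psi^2\big\rangle\ge-C\eps^{-4}\langle u_s,\ind_{[-3\eps,3\eps]}\rangle.\]
Since $\psi_{s_0}\le A\eps^{-2}$, the bound \eqref{eq:onB} yields
\[\E[1-Y_\tau]\le\E\langle u_{s_0},\psi_{s_0}\rangle+C\eps^{-4}\iint_BS_su_0(y)\,dy\,ds\le C\bar f/\eps.\]

On the box $[1-\eps^2,1]\times[-\eps,\eps]$ we have $\psi=A/\eta$. If $\min_Bv\ge\kappa$ and the continuous function $u$ does not vanish identically on this box, then $\tau=1$ and $Y_\tau\to0$ as $\eta\downarrow0$. By Fatou's lemma, this event has probability at most $C\bar f/\eps$. Together with \eqref{eq:catalyst}, this proves the lemma.
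\end{proof}

\end{document}
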